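\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\mathrm d}
\newcommand{\veps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent(#1) \textit{#2.}}

\begin{document}
\title[Short proofs of spectral obstructions]{Short proofs of the spectral obstructions to contracting transport maps}
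\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aryan showed that a Ricci curvature lower bound does not force the eigenvalues of a sphere to dominate those of the round sphere, even for nearly round metrics. He also disproved two Gaussian versions of this comparison, conjectured by Milman. We give short proofs of all three theorems. On the sphere we use a conformal factor built from the support function of an ellipsoid. The curvature bound then follows from convexity and the trace of one matrix, in all dimensions $d\geq3$ at once. The two weighted examples are smooth from the start, so that no gluing or desingularization is needed. The example with $\Ric_g\geq0$ and $\nabla^2_gV\geq g$ exists for $d\geq3$, which extends Aryan's range $d\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Caffarelli \cite{Caf} proved that every probability measure more log-concave than the standard Gaussian measure $\gamma^d$ is the image of $\gamma^d$ under a $1$-Lipschitz map. Milman \cite{Mil} observed that such a map orders the two spectra, and conjectured that contractions also exist onto curved spaces. With eigenvalues listed as $0=\lambda_1\leq\lambda_2\leq\cdots$, his conjectures predict that
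\begin{equation}\label{eq:sphere-conj}
\lambda_j(\bS^d,g)\geq\lambda_j(\bS^d,g_\can)\quad\text{for all }j\geq1
\end{equation}
whenever $\Ric_g\geq(d-1)g$. This is a case of a problem recorded by Colding and Minicozzi \cite[p.~261]{CM}. They also predict that
\begin{equation}\label{eq:gauss-conj}
\lambda_j(\R^d,g,\mu)\geq\lambda_j(\R^d,|\cdot|,\gamma^d)\quad\text{for all }j\geq1
\end{equation}
whenever $\mu=Z^{-1}e^{-V}\dvol_g$ satisfies $\CD(1,\infty)$, meaning that $\Ric_g+\nabla_g^2V\geq g$. A more cautious form of the second conjecture assumes both $\Ric_g\geq0$ and $\nabla_g^2V\geq g$. Aryan \cite{Ary} disproved all three statements.

\subsection{Main Results}
The following theorems contain Theorems 1, 2 and 3 of \cite{Ary}, which are stated there for $d\geq4$, $d\geq4$ and $d\geq5$ respectively. The first is the principal one. Write $\bS^d=\{(z,y)\in\C\times\R^{d-1}:|z|^2+|y|^2=1\}$.

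\begin{mainthm}\label{thm:sphere}
Let $d\geq3$, and consider the smooth family of metrics
\[
g_\veps=e^{-2\veps w}g_\can,\qquad w=\sqrt{|z|^2+64|y|^2}-2,
\]
which starts at $g_0=g_\can$ and tends to it in $C^\infty$ as $\veps\to0$. There are an integer $K$ and a number $\veps_d>0$ such that, for all $0<\veps<\veps_d$,
\[
\Ric_{g_\veps}\geq(d-1)g_\veps\qquad\text{and}\qquad\lambda_K(\bS^d,g_\veps)<\lambda_K(\bS^d,g_\can).
\]
\end{mainthm}

\begin{mainthm}\label{thm:cd}
Let $d\geq4$. There is a smooth complete weighted manifold $(\R^d,g,\mu)$ with $\Sec_g\geq0$ that satisfies $\CD(1,\infty)$ and has
\[
\lambda_{d+2}(\R^d,g,\mu)<2=\lambda_{d+2}(\R^d,|\cdot|,\gamma^d).
\]
\end{mainthm}

\begin{mainthm}\label{thm:split}
Let $d\geq3$. There are a smooth complete metric $g$ on $\R^d$, a probability measure $\mu=Z^{-1}e^{-V}\dvol_g$ with $V$ smooth, and an integer $K$, such that
\[
\Ric_g\geq0,\qquad\nabla_g^2V\geq g,\qquad\lambda_K(\R^d,g,\mu)<\lambda_K(\R^d,|\cdot|,\gamma^d).
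\]
In particular, $(\R^d,g,\mu)$ satisfies $\CD(1,\infty)$.
\end{mainthm}

As in \cite{Ary}, these results rule out the conjectured contractions (Corollary~\ref{cor:transport}).

\subsection{Related Work}
Aryan proves Theorem~\ref{thm:sphere} for $d\geq4$ with a doubly warped product. He computes its Ricci tensor, expands a Rayleigh quotient in moments of a beta distribution, and checks that the spectral gain exceeds the cost of rescaling the metric to restore the curvature bound. Lin, Wang and Xu \cite[Theorem~16.1]{LWX} settled $d=3$ by an explicit conformal perturbation, verified through a discriminant calculation for a polynomial in one variable. They also proved \eqref{eq:sphere-conj} for $d=2$, where Aryan, Han and Zhu \cite{AHZ} constructed the contraction itself. For general closed manifolds, a counterexample to the eigenvalue comparison goes back to Donnelly \cite{Don}; see the discussion in \cite{Tiw}. Dudarov and Mikulincer \cite{DM} disproved \eqref{eq:gauss-conj} on $\R^2$ by an example whose curvature is negative somewhere.

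We borrow several ideas. From \cite{Ary} we take the strategy of lengthening a great circle and the test space used in Lemma~\ref{lem:test}. The cylindrical end with angular and radial test functions in Theorem~\ref{thm:cd} is also from \cite{Ary}. Conformal perturbations were used for this problem in \cite{LWX}, and on the Euclidean ball for Escobar's conjecture in \cite{SWW}. The principle that closed geodesics govern the splitting of high eigenvalues of the sphere is classical \cite{Wei}, as is the calculus of support functions \cite[Section~2.5]{Sch}. Our contribution is the choice of the examples, which removes most of the computation. No result of these papers is used in the proofs of Theorems~\ref{thm:sphere}--\ref{thm:split}.

\subsection{Proof Sketch}
For Theorem~\ref{thm:sphere}, the first variation of $\Ric-(d-1)g$ along $e^{-2\veps w}g_\can$ is $(d-2)H+(\tr H)g_\can$, where $H=\nabla^2w+wg_\can$. If $w$ is the support function of a convex body, the eigenvalues of $H$ are its radii of curvature, so they are nonnegative. For an ellipsoid with two semi-axes equal to $1$ and the others long, their sum is large everywhere when $d\geq3$. We can therefore subtract $2$ from the support function and keep the first variation positive. This makes $w$ negative on the great circle $\{y=0\}$. The harmonic $z^k$ concentrates on that circle, so its Rayleigh quotient decreases when $k$ is large.

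For Theorem~\ref{thm:cd}, we write down one example in dimension four, with the profile $\tanh r$ of Hamilton's cigar, and multiply it by Gaussian space. This replaces the smoothing of a capped cylinder in \cite{Ary}.

For Theorem~\ref{thm:split}, we magnify a conformally flat metric of positive Ricci curvature at a point where one sectional curvature is negative. The result is a perturbation of Gaussian space, and we test it with $z^k$ again. This replaces the construction and desingularization of a cone in \cite{Ary}.

\subsection{Additional Remarks}
It is asked in \cite[Section~1.5]{Ary} whether \eqref{eq:gauss-conj} holds under the separate bounds $\Ric_g\geq0$ and $\nabla^2_gV\geq g$ when $d=2,3,4$. Theorem~\ref{thm:split} gives a negative answer for $d=3,4$. We do not address $d=2$.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard formulas and one min--max lemma. Theorems~\ref{thm:sphere}, \ref{thm:cd} and \ref{thm:split} are proved in Sections~\ref{sec:sphere}, \ref{sec:cd} and \ref{sec:split}, which are independent of one another.

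\section{Preliminaries}\label{sec:prelim}
On a weighted manifold $(M,g,\mu)$ we set
\[
\cR(f)=\frac{\int|\nabla f|_g^2\,\ud\mu}{\int|f|^2\,\ud\mu},\qquad
\lambda_j=\inf_{\substack{E\subset W^{1,2}\\ \dim E=j}}\ \sup_{0\neq f\in E}\cR(f).
\]
Real and complex subspaces give the same numbers, and the normalization of $\mu$ is irrelevant. We call two spaces of functions \emph{orthogonal} if they are orthogonal both in $L^2(\mu)$ and for the Dirichlet form. A bound $\cR<\Lambda$ on mutually orthogonal spaces extends to their sum.

For $\tilde g=e^{-2W}g$ in dimension $d$, we have \cite[Theorem~1.159]{Bes}
\begin{align}
\Ric_{\tilde g}&=\Ric_g+(d-2)(\nabla^2W+\ud W\otimes\ud W)+\bigl(\Delta W-(d-2)|\nabla W|^2\bigr)g,\label{eq:ric}\\
\nabla^2_{\tilde g}V&=\nabla^2V+\ud W\otimes\ud V+\ud V\otimes\ud W-\la\nabla W,\nabla V\ra g,\label{eq:hess}
\end{align}
where $\Delta=\tr\nabla^2$ and the right sides are computed with $g$. Also,
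\begin{equation}\label{eq:vol}
\dvol_{\tilde g}=e^{-dW}\dvol_g,\qquad|\nabla f|_{\tilde g}^2\dvol_{\tilde g}=e^{-(d-2)W}|\nabla f|_g^2\dvol_g.
\end{equation}
We denote Euclidean derivatives by $D$ and the Euclidean metric by $\delta$.

Let $M$ be one of the two models: the round sphere $\bS^d\subset\C\times\R^{d-1}$, or Gaussian space $\R^d=\C\times\R^{d-2}$. Put $\Lambda_k=k(k+d-1)$ in the first case and $\Lambda_k=k$ in the second. Let $\cP_k$ consist of the restrictions to $M$ of the complex polynomials in $z,\bar z,y$ of degree less than $k$. By the theory of spherical harmonics and Hermite polynomials, $\cP_k$ is the sum of the eigenspaces with eigenvalue below $\Lambda_k$, and $z^k$ is an eigenfunction with eigenvalue $\Lambda_k$. So the model has $\lambda_K=\Lambda_k$ for $K=\dim\cP_k+1$.

\begin{lem}\label{lem:test}
Let $(g_t,\mu_t)_{t\geq0}$ be weighted structures on $M$ that are invariant under the rotations $z\mapsto e^{i\theta}z$, with $(g_0,\mu_0)$ the model. Suppose that for each polynomial $f$ the numerator and denominator of $\cR_t(f)$ are finite, and are differentiable at $t=0$. If $\frac{\ud}{\ud t}\big|_{t=0}\log\cR_t(z^k)<0$ for some $k\geq1$, then
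\[
\lambda_K(M,g_t,\mu_t)<\Lambda_k=\lambda_K(M,g_0,\mu_0)\qquad\text{for all small }t>0.
\]
\end{lem}

\begin{proof}
For small $t>0$ we have $\cR_t(z^k)<\Lambda_k$ by hypothesis, and $\cR_t<\Lambda_k$ on the finite-dimensional space $\cP_k$ by continuity. Rotation multiplies $z^k$ by $e^{ik\theta}$, and it multiplies each monomial of $\cP_k$ by some $e^{ij\theta}$ with $|j|<k$. Hence $z^k$ is orthogonal to $\cP_k$ for every $t$, and $\cR_t<\Lambda_k$ on the $K$-dimensional space $\cP_k\oplus\C z^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sphere}}\label{sec:sphere}
Let $A=\operatorname{diag}(1,1,64,\dots,64)$ and $N(x)=\la Ax,x\ra^{1/2}$ on $\R^{d+1}$, so that $w=N-2$ on $\bS^d$.

\step{i}{The Ricci bound}
By \eqref{eq:ric} and $g_\veps=(1-2\veps w)g_0+O(\veps^2)$, we have, uniformly on $\bS^d$,
\begin{equation}\label{eq:linear}
\Ric_{g_\veps}-(d-1)g_\veps=\veps\bigl((d-2)H+(\tr H)g_0\bigr)+O(\veps^2),\qquad H=\nabla^2w+wg_0.
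\end{equation}
Since $N$ is homogeneous of degree one, $D^2N(x,\cdot)=0$, and $\nabla^2N+Ng_0$ is the restriction of $D^2N$ to $T\bS^d$. Thus $H=D^2N-2g_0$ on $T\bS^d$ and $\tr H=\tr D^2N-2d$. As $N$ is a norm, $D^2N\geq0$, and so
\[
(d-2)H+(\tr H)g_0\geq\bigl(\tr D^2N-4(d-1)\bigr)g_0.
\]
On the sphere $N\leq8$ and $|Ax|^2\leq64N^2$. For $d\geq3$ this gives
\[
\tr D^2N=\frac1N\Bigl(\tr A-\frac{|Ax|^2}{N^2}\Bigr)\geq\frac{2+64(d-2)}{8}>8(d-2)\geq4(d-1).
\]
The coefficient of $\veps$ in \eqref{eq:linear} is therefore positive definite. By compactness, $\Ric_{g_\veps}>(d-1)g_\veps$ for all small $\veps>0$.

\step{ii}{The eigenvalue}
On the round sphere, $|\nabla z^k|^2=k^2|z|^{2k-2}(2-|z|^2)$. Let $\sigma_k$ and $\tau_k$ be the probability measures on $\bS^d$ with densities proportional to $|z|^{2k}$ and $|z|^{2k-2}(2-|z|^2)$. By \eqref{eq:vol},
\begin{equation}\label{eq:variation}
\frac{\ud}{\ud\veps}\Big|_{\veps=0}\log\cR_\veps(z^k)=d\int w\,\ud\sigma_k-(d-2)\int w\,\ud\tau_k.
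\end{equation}
For $0<a<b<1$, both unnormalized densities are at most $2a^{2k-2}$ on $\{|z|\leq a\}$ and at least $b^{2k}$ on $\{|z|\geq b\}$. So as $k\to\infty$, both measures concentrate on the circle $\{|z|=1\}$, where $w=-1$. The right side of \eqref{eq:variation} thus tends to $-d+(d-2)=-2$. Fix $k$ for which it is negative. Lemma~\ref{lem:test} gives $\lambda_K(\bS^d,g_\veps)<\lambda_K(\bS^d,g_0)$ for all small $\veps>0$, with $K=\dim\cP_k+1$ independent of $\veps$.\qed

\section{Proof of Theorem~\ref{thm:cd}}\label{sec:cd}

\step{i}{An example in dimension four}
Use polar coordinates $(r,\omega)$ on $\R^4$, and put $T=\tanh r$ and $S=T'=1-T^2$. Define
\[
g=\ud r^2+T^2g_{\bS^3},\qquad V=r^2-6\log\cosh r,\qquad\mu=Z^{-1}e^{-V}\dvol_g.
\]
Since $T$ is odd with $T'(0)=1$ and $V$ is even, both $g$ and $V$ are smooth at the origin. The metric is complete. Its curvature operator has eigenvalues $-T''/T=2S$ and $(1-S^2)/T^2=1+S$ (see \cite[Section~4.2.3]{Pet}), so $\Sec_g\geq0$. The radial and tangential eigenvalues of $\Ric_g+\nabla^2_gV$ are
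\[
6S+V''=2,\qquad 2S+2(1+S)+\frac{V'S}{T}=2+2S\Bigl(\frac rT-1\Bigr)\geq2.
\]
Hence $\Ric_g+\nabla_g^2V\geq2g$.

\step{ii}{Six test functions}
Put $h=\sinh2r$. Under $\mu$, the variable $r$ has density proportional to $h^3e^{-r^2}$; in particular $Z<\infty$. Write $\la\cdot\ra$ for the mean with respect to $\mu$, and $I_p=\int_0^\infty h^pe^{-r^2}\,\ud r$. We have $h\leq e^{2r}/2$ for all $r$, and $h\geq e^{2r}/3$ for $r\geq3$. Completing the square gives $I_p\leq2^{-p}\sqrt\pi\,e^{p^2}$ and $I_3\geq\sqrt\pi\,e^9/54$. Therefore
\[
\la h^{-1}\ra=\frac{I_2}{I_3}\leq\frac{27}{2e^5}<\frac1{10},\qquad
\la h^{-2}\ra=\frac{I_1}{I_3}\leq\frac{27}{e^8}<\frac1{10}.
\]

Since $S=2/(1+\cosh2r)<2/h$, we get $\la S^2\ra\leq\la S\ra<1/5$. A nonzero linear function $\ell$ on $\R^4$ restricts to an eigenfunction on $\bS^3$ with eigenvalue $3$, so
\[
\cR\bigl(T\ell(\omega)\bigr)=\frac{3+\la S^2\ra}{1-\la S\ra}<4.
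\]

For the Lipschitz function $u=r-\la r\ra$ we use the Cram\'er--Rao argument. Write $h^3e^{-r^2}=e^{-\Phi}$, so that $\Phi''=2+12h^{-2}$. Both $ue^{-\Phi}$ and $\Phi'e^{-\Phi}$ vanish at $0$ and at $\infty$. Integration by parts then gives $\la u\Phi'\ra=1$ and $\la(\Phi')^2\ra=\la\Phi''\ra$. By Cauchy--Schwarz,
\[
\cR(u)=\frac1{\la u^2\ra}\leq\la(\Phi')^2\ra=2+12\la h^{-2}\ra<4.
\]
The function $u$ is orthogonal to the constants. Both are even under $\omega\mapsto-\omega$, so they are orthogonal to the odd functions $T\ell(\omega)$. Thus $\cR<4$ on a space $E$ of dimension six.

\step{iii}{All dimensions}
The space $(\R^4,2g,\mu)$ satisfies $\CD(1,\infty)$ and has $\cR<2$ on $E$. Its product with $(\R^{d-4},|\cdot|,\gamma^{d-4})$ is complete, has $\Sec\geq0$, and satisfies $\CD(1,\infty)$. The linear functions of the Gaussian factor have $\cR=1$ and are orthogonal to $E$. Hence $\cR<2$ on a space of dimension $6+(d-4)=d+2$. Gaussian space has $\lambda_{d+2}=\Lambda_2=2$, because $\dim\cP_2=d+1$.\qed

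\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}
Write $x=(z,y)\in\C\times\R^{d-2}$ and $r=|x|$, and set
\[
w_0=2|y|^2-\tfrac12|z|^2,\qquad q=\tfrac15|z|^4+2|y|^4.
\]

\step{i}{The metric}
By \eqref{eq:ric}, the metric $e^{-2\veps w}\delta$ has Ricci tensor $\veps Lw+O(\veps^2)$ on compact sets, where $Lw=(d-2)D^2w+(\Delta w)\delta$. For $d\geq3$,
\[
Lw_0\geq\bigl(-(d-2)+4(d-2)-2\bigr)\delta>0.
\]
If $W$ is radial and $p=rW'$, then \eqref{eq:ric} shows that the eigenvalues of the Ricci tensor of $e^{-2W}\delta$, relative to $\delta$, are
\begin{equation}\label{eq:radial}
(d-1)\frac{p'}r\qquad\text{and}\qquad\frac{p'}r+(d-2)\frac{p(2-p)}{r^2}.
\end{equation}
For $\psi=\log(1+r^4)$, the function $p=4r^4/(1+r^4)$ is bounded, and $p,p'>0$ for $r>0$. Linearizing \eqref{eq:radial} gives $L\psi>0$ away from the origin.

Take a smooth radial cutoff $\chi$ equal to $1$ on $\{r\leq1\}$ and to $0$ on $\{r\geq2\}$. For a large constant $B$, the function $w=\chi w_0+B\psi$ satisfies $Lw>0$ on $\{r\leq2\}$. Fix $\veps>0$ so small that $W=\veps w$ and $G=e^{-2W}\delta$ satisfy
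\[
\Ric_G>0\ \text{ on }\{r\leq2\},\qquad r|DW|\leq\tfrac16\ \text{ on }\R^d.
\]
On $\{r\geq2\}$ we also have $\Ric_G>0$, by \eqref{eq:radial}. The metric $G$ is complete, because $e^{-W}\geq cr^{-1/6}$ for $r\geq1$ and some $c>0$. Note also that $W$ is bounded below, and that $W=\veps w_0+O(r^4)$ and $DW=\veps Dw_0+O(r^3)$ at the origin.

\step{ii}{The potential}
Let $U=r^2/2+\veps q$. For a unit vector $v=(\zeta,\eta)\in\C\times\R^{d-2}$, denote the real inner products $\la z,\zeta\ra$ and $\la y,\eta\ra$ by $\alpha$ and $\beta$. We expand \eqref{eq:hess} at the origin. The terms $-\la DW,DU\ra\delta$ and $-G$ have quadratic parts $-2\veps w_0\delta$ and $2\veps w_0\delta$, which cancel. What remains is
\begin{align*}
(\nabla_G^2U-G)(v,v)&=\veps\bigl(D^2q(v,v)+2(4\beta-\alpha)(\alpha+\beta)\bigr)+O(r^4)\\
&\geq\veps\bigl(\tfrac25\alpha^2+6\alpha\beta+32\beta^2\bigr)+O(r^4),
\end{align*}
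where we used $D^2q(v,v)\geq\frac{12}5\alpha^2+24\beta^2$. The last quadratic form is nonnegative. At infinity, \eqref{eq:hess} gives $\nabla_G^2U-G=O(r^2)$. So there is $C>0$ with $\nabla_G^2U-G\geq-Cr^4\delta$ on all of $\R^d$. By \eqref{eq:hess} again,
\[
\nabla_G^2(r^6)\geq\bigl(6r^4-18r^5|DW|\bigr)\delta\geq3r^4\delta.
\]
Therefore $V=U+Cr^6$ satisfies $\nabla_G^2V\geq G$.

\step{iii}{Magnification}
For $t\geq0$ define
\[
W_t(x)=W(\sqrt t\,x),\qquad g_t=e^{-2W_t}\delta,\qquad V_t=\frac{r^2}2+t\veps q+t^2Cr^6,\qquad\mu_t=e^{-V_t}\dvol_{g_t}.
\]
When $t>0$, the pair $(g_t,V_t)$ is the pullback of $(G/t,V/t)$ under $x\mapsto\sqrt t\,x$. Hence $g_t$ is complete, $\Ric_{g_t}\geq0$ and $\nabla^2_{g_t}V_t\geq g_t$. At $t=0$ we recover Gaussian space, and $\partial_tW_t|_{t=0}=\veps w_0$.

Uniformly in $t$, the function $W_t$ is bounded below, $V_t\geq r^2/2$, and $|\partial_tW_t|\leq C'r^2$; the last bound holds because $|DW|/r$ is bounded. So $\mu_t$ is finite, and dominated convergence lets us differentiate the numerator and denominator of $\cR_t(f)$ at $t=0$ for every polynomial $f$.

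\step{iv}{The eigenvalue}
Let $\la\cdot\ra_j$ be the mean for the probability measure proportional to $|z|^{2j}\gamma^d$. Under this measure $y$ is standard Gaussian, $\la|z|^2\ra_j=2(j+1)$, and $\la|z|^4\ra_j=4(j+1)(j+2)$. Thus
\[
\la w_0\ra_j=2(d-2)-(j+1),\qquad\la q\ra_k-\la q\ra_{k-1}=\tfrac85(k+1).
\]
Since $|Dz^k|^2=2k^2|z|^{2k-2}$, formula \eqref{eq:vol} yields
\[
\frac{\ud}{\ud t}\Big|_{t=0}\log\cR_t(z^k)=\veps\Bigl(\la d\,w_0+q\ra_k-\la(d-2)w_0+q\ra_{k-1}\Bigr)=\frac\veps5\,(15d-32-2k).
\]
This is negative for $k=8d$. All the data are invariant under $z\mapsto e^{i\theta}z$, so Lemma~\ref{lem:test} applies. For small $t>0$, the metric $g_t$, the potential $V_t$ and the normalization of $\mu_t$ have the required properties.\qed

\begin{cor}\label{cor:transport}
None of the spaces in Theorems~\ref{thm:sphere}--\ref{thm:split} receives a $1$-Lipschitz map from its model that preserves normalized measure. Here the model is the unit round sphere in Theorem~\ref{thm:sphere}, with $0<\veps<\veps_d$, and Gaussian space in the other two theorems.
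\end{cor}

\begin{proof}
By Milman's contraction principle \cite[Theorem~1.7]{Mil}, a $1$-Lipschitz map $M_1\to M_2$ of complete weighted manifolds that pushes $\mu_1$ forward to a constant multiple of $\mu_2$ forces $\lambda_j(M_2)\geq\lambda_j(M_1)$ for every $j$. Each theorem provides an index at which this fails.
\end{proof}

\end{document}
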